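\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.4in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{tm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\newtheorem*{fact*}{Fact}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem{clmtwo}{Claim}

\newcommand{\Mmm}{\mathscr{M}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\Add}{\mathrm{Add}}
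\newcommand{\ro}{\mathrm{ro}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\rest}{\!\upharpoonright\!}

\title{Small grounds of closed forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We work in $\ZFC$. For a strong limit cardinal $\kappa$, we prove that a
nontrivial ${<\kappa}$-strategically closed forcing extension has no proper
ground via a forcing of size ${<\kappa}$, or even via a $\delta^+$-cc forcing
with $\delta<\kappa$. Hence such a forcing can never make $\kappa$ extendible,
nor superstrong or huge with target above the rank of the forcing. This answers
a question of Bagaria, Hamkins, Tsaprounis and Usuba.

We also show that the $\aleph_2$-mantle can fail to satisfy Power Set, which
settles a problem left open by Lietz.
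\end{abstract}

\section{Introduction}

We begin with some terminology. Forcing means set forcing unless we say
otherwise, and strong limit cardinals are taken to be uncountable. An inner model
$W\sats\ZFC$ is a \emph{ground} if $V=W[h]$ for some $\PP\in W$ and some
$(W,\PP)$-generic $h$. It is \emph{proper} if $W\neq V$. It is a
\emph{${<\kappa}$-ground} if $\PP$ can be chosen of size ${<\kappa}$, and a
\emph{$\delta^+$-cc ground} if $\PP$ can be chosen so that, in $W$, all its
antichains have size at most $\delta$. By work of Laver and Woodin, the grounds
are uniformly definable; see \cite{laver_vlc} and \cite{fhr}. Intersecting the
${<\kappa}$-grounds gives the \emph{$\kappa$-mantle} $\Mmm_\kappa$.

Consider the game in which two players build a decreasing sequence in a forcing
$\QQ$. Player Even starts with the trivial condition, moves at all even stages,
including limits, and loses only if she cannot move. We call $\QQ$
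\emph{${<\kappa}$-strategically closed} if for each $\gamma<\kappa$, Even has a
winning strategy in the game of length $\gamma$. Every ${<\kappa}$-closed forcing
has this property, as does every forcing which is strategically
${<\kappa}$-closed in the sense of \cite{bhtu}.

Laver \cite{laver_ind} showed that a supercompact cardinal $\kappa$ can be made
indestructible by ${<\kappa}$-directed closed forcing. Such forcing can also
\emph{create} large cardinals: a cardinal which is not measurable may become
supercompact when a Cohen subset is added to it (see \cite[\S1]{hamkins}).
Bagaria, Hamkins, Tsaprounis and Usuba used the definability of grounds to show
that Laver's theorem has no analogue for superstrong, extendible or huge
cardinals. Each of these properties gives $V_\kappa\elem V_\theta$ for some
$\theta>\kappa$, called the \emph{target}, and they proved:

\begin{fact*}[{\cite[Main Theorem 2]{bhtu}}]
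Let $\QQ\in V_\eta$ be nontrivial and strategically ${<\kappa}$-closed, and let
$G$ be $(V,\QQ)$-generic. Suppose that $V_\kappa\elem_2V_\lambda$ for some
$\lambda\geq\eta$. Then $V[G]_\kappa\not\elem_3V[G]_\theta$ for all
$\theta\geq\eta$.
\end{fact*}

Because of the hypothesis $V_\kappa\elem_2V_\lambda$, this does not exclude that
closed forcing creates such cardinals. They asked whether the hypothesis can be
omitted. They showed that it can for homogeneous forcings which are equivalent to
their own square, such as $\Add(\kappa,1)$ \cite[Theorem 8]{bhtu}; we know of no
further progress. Our main result is that it can always be omitted.

\begin{tm*}[\ref{tm:Sigma_3}]
Let $\kappa<\theta$, let $\QQ\in V_\theta$ be ${<\kappa}$-strategically closed,
and let $G\notin V$ be $(V,\QQ)$-generic. Then
$V[G]_\kappa\not\elem_3V[G]_\theta$.
\end{tm*}

The reason is a fact about grounds which does not mention large cardinals. It says
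that closure and chain conditions exclude each other, even when the two forcings
are taken over different models.

\begin{tm*}[\ref{tm:global}]
Let $\kappa$ be a strong limit cardinal, let $\QQ$ be ${<\kappa}$-strategically
closed, and let $G\notin V$ be $(V,\QQ)$-generic. Then $V[G]$ has no proper
$\delta^+$-cc ground for any $\delta<\kappa$. In particular,
$\Mmm_\kappa^{V[G]}=V[G]$.
\end{tm*}

We also deduce that class iterations of increasingly closed forcing, if they keep
adding sets, always force the Ground Axiom of \cite{reitz}, which says that there
is no proper ground (Corollary \ref{cor:GA}). Hamkins, Reitz and Woodin
\cite{hrw} obtained this for an iteration adding Cohen subsets.

Our method comes from Schlutzenberg's study \cite{schlutz} of $\Mmm_\kappa$. Its
central device is the \emph{uniform hull}: a hull which restricts to several
grounds simultaneously, because it is the union of a chain which returns to each
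of them cofinally often. (For two models, such chains go back to Hamkins and
Woodin \cite{hw}, and they underlie the definability of grounds.) We also use the
local treatment of grounds from \cite[\S2]{schlutz}.

In \cite{bhtu}, the $\Sigma_2$ hypothesis ensures that a small ground of
$V_\kappa$ extends to a ground of a long initial segment of $V$, so that Hamkins'
approximation lemma \cite[Lemma 13]{hamkins} applies. In general a small ground
$W$ of $V[G]$ has no apparent counterpart in $V$. So we isolate the properties of
the family of small sets of $W$ which are needed to build uniform hulls, and call
any family with these properties a \emph{trace}. The property of being a trace
survives further closed forcing. We can therefore build hulls which are uniform
for grounds of two \emph{different}, mutually generic, extensions of $V$, and this
shows that the trace of $W$ belongs to $V$. (Mutually generic filters are also used
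for \cite[Theorem 8]{bhtu}.) We finish with a diagonal argument adapted from
Mitchell's proof \cite{mitchell} of the approximation lemma.

In \S\ref{sec:powerset} we apply hulls of this kind to a second problem. Usuba
\cite{usuba} proved that $\Mmm_\kappa\sats\ZF$ when $\kappa$ is a strong limit,
and Lietz \cite{lietz} proved the same for $\kappa=\aleph_1$. Lietz also showed
that Choice can fail in $\Mmm_\kappa$, and left open whether $\ZF$ must hold at
other successor cardinals. It need not.

\begin{tm*}[\ref{tm:powerset}]
Let $\lambda\geq\aleph_2^L$ be a cardinal of $L$. In some cardinal preserving
generic extension of $L$, we have
$\pow(\omega)\cap\Mmm_\kappa\notin\Mmm_\kappa$ for every cardinal
$\kappa\in[\aleph_2,\lambda]$. So these mantles do not satisfy Power Set.
\end{tm*}

\section{Grounds and traces}\label{sec:traces}

In the proof of the main theorem, reflection produces a ground of an initial
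segment of the universe only. So we need the local notion of ground from
\cite{schlutz}.

\begin{dfn}
The theory $T_1$ consists of Extensionality, Foundation, Pairing, Union, Infinity,
Power Set, $\Sigma_1$-Separation, $\Sigma_1$-Collection, and the statement that
every set is in bijection with an ordinal.

Let $\nu$ be a strong limit cardinal. A \emph{ground of $\her_\nu$ via $(\PP,h)$}
is a transitive $W\sub\her_\nu$ such that $W\sats T_1$, $\PP\in W$, $h$ is
$(W,\PP)$-generic and $W[h]=\her_\nu$. It is \emph{proper} if $h\notin W$. It is a
\emph{$\delta^+$-cc ground} if, in $W$, all antichains of $\PP$ have size at most
$\delta$.
\end{dfn}

\begin{fact}[{\cite[Lemmas 2.3--2.5]{schlutz}}]\label{fact:T_1}
If $\nu$ is a strong limit cardinal then $\her_\nu\sats T_1$. Let $W\sats T_1$ be
transitive, let $\PP\in W$ be a forcing on a subset of the ordinal $\gamma\in W$,
and let $h$ be $(W,\PP)$-generic. Then the $\Sigma_0$-forcing relation is
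$\Delta_1$ over $W$, and the forcing theorem holds for it. Each $W$-cardinal
$\sigma>\gamma$ is a cardinal of $W[h]$, and
$\her_\sigma^{W[h]}=\her_\sigma^W[h]$.
\end{fact}

Every calculation which we make inside a ground $W$ of $\her_\nu$ concerns sets of
bounded size. It can thus be carried out in $\her_\sigma^W$ for a large successor
cardinal $\sigma<\nu$, which models $\ZFC$ without Power Set. We use this tacitly.
Note also that if $W$ is a ground of $V$ via $(\PP,h)$, and $\nu$ is a strong limit
with $\PP\in\her_\nu$, then $\her_\nu^W$ is a ground of $\her_\nu$ via $(\PP,h)$.

For a set $X$ of ordinals, let $\pi_X$ be the isomorphism from $X$ onto its order
type.

\begin{dfn}\label{dfn:trace}
Let $\lambda$ be an infinite regular cardinal and $\theta\geq\lambda^+$. A
\emph{$\lambda$-trace on $\theta$} is a set $Z\sub[\theta]^{\leq\lambda}$ such
that:
\begin{enumerate}
\item[(T1)] every $x\in[\theta]^{\leq\lambda}$ is contained in a member of $Z$;
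\item[(T2)] $Z$ is closed under unions of $\sub$-increasing sequences of length
$\lambda$;
\item[(T3)] if $X\in Z$ and $x\sub X$, then $x\in Z$ iff $\pi_X[x]\in Z$.
\end{enumerate}
\end{dfn}

Observe that a $\lambda$-trace remains a $\lambda$-trace in any outer model with
the same $\lambda$-sequences of ordinals.

\begin{lem}[Uniform hulls for traces]\label{lem:hull}
Let $Z_0,Z_1$ be $\lambda$-traces on $\theta$. Then:
\begin{enumerate}
\item Every $x\in[\theta]^{\leq\lambda}$ is contained in some $X\in Z_0\cap Z_1$.
\item If $Z_0\cap\pow(\lambda^+)=Z_1\cap\pow(\lambda^+)$, then $Z_0=Z_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: By (T1) there is an increasing sequence
$\langle X_\alpha\rangle_{\alpha<\lambda}$ with $x\sub X_0$, whose even terms are
in $Z_0$ and whose odd terms are in $Z_1$. By (T2), its union is in both.

Part 2: Given $x$, take $X$ as in part 1. Then $\pi_X[x]\sub\lambda^+$, so by (T3),
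\[x\in Z_0\iff\pi_X[x]\in Z_0\iff\pi_X[x]\in Z_1\iff x\in Z_1.\qedhere\]
\end{proof}

For the next two lemmas, fix a strong limit cardinal $\nu$, an infinite cardinal
$\delta<\nu$, and a $\delta^+$-cc ground $W$ of $\her_\nu$. Write $\her_\nu=W[h]$,
where $h$ is a $W$-generic ultrafilter on $\BB$, and in $W$, $\BB$ is a complete
Boolean algebra whose antichains have size at most $\delta$. Let
\[\lambda=(2^\delta)^+,\]
as computed in $V$. In $W$, the cardinal $\lambda$ is regular and
$|\alpha|^\delta<\lambda$ for all $\alpha<\lambda$.

\begin{lem}\label{lem:ground_trace}
Let $\sigma,\theta<\nu$. Then:
\begin{enumerate}
\item For every $f:\sigma\to\theta$ there is a function $F\in W$ such that
$f(i)\in F(i)\sub\theta$ and $|F(i)|\leq\delta$ for all $i<\sigma$.
\item If $\theta\geq\lambda^+$, then $W\cap[\theta]^{\leq\lambda}$ is a
$\lambda$-trace on $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
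Part 1: Take a name $\dot f\in W$ for $f$, and let $F(i)$ be the set of possible
values of $\dot f(i)$ below $\theta$.

Part 2: (T1) follows from part 1, and (T3) holds because $\pi_X\in W$ for
$X\in W$.

For (T2), first note that $\BB$ has no antichain of size $\lambda$ in $V$. For in
$W$, the Erd\H{o}s--Rado relation $\lambda\to(\delta^+)^2_2$ shows that the product
of two copies of the forcing $\BB$ is $\lambda$-cc. So $\BB$ remains $\lambda$-cc
in $W[h]=\her_\nu$.

Now let $\langle x_\alpha\rangle_{\alpha<\lambda}$ be an increasing sequence of
subsets of $\theta$, each in $W$. Let $x$ be its union and $\dot x\in W$ a name for
$x$. The values
\[b_\alpha=\bigwedge_{\xi\in x_\alpha}\|\xi\in\dot x\|\]
belong to $h$ and decrease with $\alpha$. By the previous paragraph they are
eventually equal to some $b\in h$. Then
$x=\{\xi<\theta\mid b\leq\|\xi\in\dot x\|\}\in W$.
\end{proof}

\begin{dfn}
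Let $\beta:{}^{<\lambda}2\to\theta$ and $s\in{}^\lambda2$. A set $b\sub\theta$
\emph{predicts $s$ via $\beta$} if for all $\alpha<\lambda$,
\[s(\alpha)=1\iff\beta(s\rest\alpha)\in b.\]
\end{dfn}

In the following lemma it is important that $\beta$ need not belong to $W$.

\begin{lem}[Failure of prediction]\label{lem:predict}
Suppose that $W$ is proper. Let $0<\theta<\nu$ and
$\beta:{}^{<\lambda}2\to\theta$. Then there is $s\in{}^\lambda2$ such that no
$b\in W$ predicts $s$ via $\beta$.
\end{lem}
\begin{proof}
Since $h\notin W$, it contains no atom, so by restricting $\BB$ we may assume that
$\BB$ is atomless. We have $\beta\in\her_\nu$; let $\dot\beta\in W$ be a name for
it. We read $\dot\beta(t)$ as $0$ whenever it is undefined or is not an ordinal
below $\theta$.

Work in $W$. By recursion on $\alpha<\lambda$ we define elements $e_\alpha$ and
$c_{\alpha\xi}$ of $\BB$, for $\xi<\theta$. Suppose that they are defined below
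$\alpha$, and let $\BB_\alpha$ be the complete subalgebra which they generate. Let
$\dot s_\alpha$ be the natural name for an element of ${}^\alpha2$ with
$\|\dot s_\alpha(\gamma)=1\|=e_\gamma$ for all $\gamma<\alpha$, and set
\[c_{\alpha\xi}=\|\dot\beta(\dot s_\alpha)=\xi\|.\]
For fixed $\alpha$, these values form a partition of unity, so at most $\delta$ of
them are nonzero. Let $p_\alpha$ be a nonzero element of $\BB_\alpha$, given by the
bookkeeping below. Choose $\xi_\alpha$ with
$p_\alpha\wedge c_{\alpha\xi_\alpha}>0$, and then $e_\alpha\in\BB$ with
\[0<e_\alpha<p_\alpha\wedge c_{\alpha\xi_\alpha}.\]
By the chain condition, $|\BB_\alpha|\leq(|\alpha|+\delta)^\delta<\lambda$. So we
can arrange that every nonzero element of
$\BB_\lambda=\bigcup_{\alpha<\lambda}\BB_\alpha$ is $p_\alpha$ for some $\alpha$.
By the chain condition and the regularity of $\lambda$, the algebra $\BB_\lambda$
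is a complete subalgebra of $\BB$.

Still in $W$, for $b\sub\theta$ let
\[u_b=\bigwedge_{\alpha<\lambda}
\Big(e_\alpha\leftrightarrow\bigvee_{\xi\in b}c_{\alpha\xi}\Big).\]
Then $u_b\in\BB_\lambda$. We claim that $u_b=0$. Otherwise $u_b=p_\alpha$ for some
$\alpha$. If $\xi_\alpha\in b$, the definition of $u_b$ gives
$p_\alpha\wedge c_{\alpha\xi_\alpha}\leq e_\alpha$. If $\xi_\alpha\notin b$, it
gives $p_\alpha\wedge c_{\alpha\xi_\alpha}\wedge e_\alpha=0$. Both contradict the
choice of $e_\alpha$.

Returning to $V$, define $s(\alpha)=1$ iff $e_\alpha\in h$. Then
$\beta(s\rest\alpha)$ is the unique $\xi$ with $c_{\alpha\xi}\in h$. So if
$b\in W$ predicted $s$, we would have $u_b\in h$ by genericity, which is
impossible.
\end{proof}

\section{The $\kappa$-mantle after closed forcing}\label{sec:closed}

Recall that a ${<\kappa}$-strategically closed forcing adds no sequences of
ordinals of length ${<\kappa}$, and that its square is again
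${<\kappa}$-strategically closed. Apart from this, we use closure only through the
following familiar construction.

\begin{lem}\label{lem:tree}
Let $\QQ$ be ${<\kappa}$-strategically closed and let $\gamma<\kappa$ be an infinite
cardinal. Suppose $q$ forces that $\dot A\sub\theta$ and $\dot A\notin V$. Then
there are $\beta:{}^{<\gamma}2\to\theta$ and conditions $q_s\leq q$, for
$s\in{}^\gamma2$, such that for all such $s$ and all $\alpha<\gamma$,
\[q_s\Vdash\beta(s\rest\alpha)\in\dot A\ \text{ if }s(\alpha)=1,\qquad
q_s\Vdash\beta(s\rest\alpha)\notin\dot A\ \text{ if }s(\alpha)=0.\]
\end{lem}
\begin{proof}
Fix a winning strategy for Even in the game of length $\gamma+1$. To each
$t\in{}^{\leq\gamma}2$ we assign a partial run according to this strategy, ending
with a move $q_t$ of Even, so that extending $t$ extends the run. For $t=\emptyset$,
let Odd play $q$ and Even respond. Given $q_t$, some $\beta(t)<\theta$ is such that
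$q_t$ does not decide whether $\beta(t)\in\dot A$, because $q_t$ forces
$\dot A\notin V$. For $t^\frown0$ and $t^\frown1$, let Odd extend $q_t$ to decide
this negatively and positively respectively, and let Even respond. At limits, the
strategy provides $q_t$.
\end{proof}

All the results of this section follow from the next one.

\begin{tm}[Local form]\label{tm:local}
Let $\kappa$ be a strong limit cardinal, let $\QQ$ be ${<\kappa}$-strategically
closed, and let $G$ be $(V,\QQ)$-generic. Let $\nu$ be a strong limit cardinal of
$V[G]$ with $\her_\nu^{V[G]}\not\sub V$. Then in $V[G]$, the structure $\her_\nu$
has no proper $\delta^+$-cc ground for any $\delta<\kappa$.
\end{tm}
\begin{proof}
Suppose that $W\in V[G]$ is such a ground, with $\delta$ an infinite cardinal. Let
$\lambda=(2^\delta)^+$. The models $V$ and $V[G]$ have the same $\her_\kappa$. So
they agree about $\lambda$, and $2^\lambda<\kappa<\nu$.

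\begin{clm}\label{clm:new}
There is a set of ordinals $B\in W$ with $B\notin V$.
\end{clm}
\begin{proof}
Elements of $\her_\nu$ are coded by bounded subsets of $\nu$, so there are
$\theta_0<\nu$ and $A\sub\theta_0$ with $A\in V[G]\setminus V$. In $V$, let
$\langle z_i\rangle_{i<\sigma}$ enumerate $[\theta_0]^{\leq\lambda}$ without
repetition. Then $\sigma<\nu$. Since $A\cap z_i\in V$ for each $i$, we can define
$f:\sigma\to\sigma$ in $V[G]$ by $A\cap z_i=z_{f(i)}$. Let $F\in W$ be given by
Lemma \ref{lem:ground_trace}(1) for $f$. It suffices to see that $F\notin V$, as
$F$ is coded in $W$ by a set of ordinals.

Suppose $F\in V$. Then $|F(i)|\leq\delta$ holds in $V$ as well. Let $\dot A$ be a
$\QQ$-name for $A$, and let $q\in G$ force that $\dot A\sub\theta_0$, that
$\dot A\notin V$, and that
\[\dot A\cap z_i\in\{z_j\mid j\in F(i)\}\text{ for all }i<\sigma.\]
Apply Lemma \ref{lem:tree} in $V$ with $\gamma=\delta$. The range of $\beta$ has
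size at most $2^\delta$, so it is $z_i$ for some $i$. Extend each $q_s$ to decide
$\dot A\cap z_i$. Distinct $s\in{}^\delta2$ give distinct values, so
$|F(i)|\geq2^\delta$, a contradiction.
\end{proof}

Fix such a $B$, and $\theta\in[\lambda^+,\nu)$ with $B\sub\theta$. Let
\[Z=W\cap[\theta]^{\leq\lambda}.\]
By Lemma \ref{lem:ground_trace}(2), $Z$ is a $\lambda$-trace in $V[G]$. By closure,
$Z\sub V$.

\begin{clm}\label{clm:trace}
$Z\in V$.
\end{clm}
\begin{proof}
Let $r=Z\cap\pow(\lambda^+)$. This is a subset of $V$ of size at most
$2^\lambda<\kappa$, so $r\in V$. Let $\dot Z$ be a $\QQ$-name for $Z$, and let
$q\in G$ force that $\dot Z$ is a $\lambda$-trace on $\theta$ with
$\dot Z\cap\pow(\lambda^+)=r$. Let $G'$ be $(V[G],\QQ)$-generic with $q\in G'$, and
let $Z'=\dot Z_{G'}$. So $Z'$ is a $\lambda$-trace in $V[G']$.

The model $V[G\times G']$ has the same $\lambda$-sequences of ordinals as $V$. So
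both $Z$ and $Z'$ are $\lambda$-traces there, and they agree on $\pow(\lambda^+)$.
By Lemma \ref{lem:hull}, $Z=Z'$. Therefore $Z\in V[G]\cap V[G']$, which is $V$ by
mutual genericity.
\end{proof}

Since $B\in W$, we have $B\cap z\in Z$ for all $z\in Z$. Let $\dot B$ be a
$\QQ$-name for $B$. By the two claims, there is $q\in G$ forcing
\[\dot B\sub\theta,\quad\dot B\notin V,\quad\text{and}\quad
\forall z\in\check Z\ [\dot B\cap z\in\check Z].\]
Apply Lemma \ref{lem:tree} in $V$ to $q$ and $\dot B$, with $\gamma=\lambda$,
obtaining $\beta:{}^{<\lambda}2\to\theta$ and conditions $q_s$.

Let $s\in{}^\lambda2$ be in $V[G]$; then $s\in V$. By (T1), some $z\in Z$ contains
$\beta(s\rest\alpha)$ for all $\alpha<\lambda$. Since $q_s\leq q$, there are
$q'\leq q_s$ and $b\in Z$ with $q'\Vdash\dot B\cap z=b$. By the choice of $q_s$,
the set $b$ predicts $s$ via $\beta$. Although $q'$ need not be in $G$, we have
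$b\in Z\sub W$.

So in $V[G]$, every $s\in{}^\lambda2$ is predicted via $\beta$ by an element of
$W$. This contradicts Lemma \ref{lem:predict}.
\end{proof}

\begin{tm}\label{tm:global}
Let $\kappa$ be a strong limit cardinal, let $\QQ$ be ${<\kappa}$-strategically
closed, and let $G\notin V$ be $(V,\QQ)$-generic. Then $V[G]$ has no proper
$\delta^+$-cc ground for any $\delta<\kappa$. In particular,
$\Mmm_\kappa^{V[G]}=V[G]$.
\end{tm}
\begin{proof}
If $W$ were such a ground, then $\her_\nu^W$ would contradict Theorem
\ref{tm:local}, for any sufficiently large strong limit $\nu$.
\end{proof}

We can now answer the question from \cite{bhtu}. The reflection of grounds in the
proof follows that paper.

\begin{tm}\label{tm:Sigma_3}
Let $\kappa<\theta$, let $\QQ\in V_\theta$ be ${<\kappa}$-strategically closed,
and let $G\notin V$ be $(V,\QQ)$-generic. Then
$V[G]_\kappa\not\elem_3V[G]_\theta$.
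\end{tm}
\begin{proof}
Suppose otherwise, and work in $V[G]$. Then $\theta$ is a limit ordinal, and
$\kappa$ is a $\beth$-fixed point and a limit of $\beth$-fixed points (see
\cite[\S2]{bhtu}). In particular $\kappa$ is a strong limit cardinal, here and in
$V$.

Call $H$ a \emph{level} if $H=V[G]_\nu$ for some $\nu=\beth_\nu$; in that case
$H=\her_\nu$. Equivalently, $H$ is a transitive model of $T_1$ + ``$V_\alpha$ exists
for all $\alpha$'' which contains all subsets of its elements. So being a level is
expressed by a $\Pi_1$ formula, which is evaluated correctly in $V[G]_\kappa$ and
$V[G]_\theta$. The $\Pi_3$ statement that every set belongs to a level holds in
$V[G]_\kappa$, and hence in $V[G]_\theta$.

Let $\psi(\PP,h)$ be the statement
\[\text{``every level containing $\PP$ and $h$ has a proper ground via $(\PP,h)$''.}\]
The existence of such a ground of a given $H$ is $\Sigma_1$, with a witness
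contained in $H$. So $\psi$ is $\Pi_2$.

We have $V[G]_\theta\sats\psi(\QQ,G)$, since for each level $\her_\nu$ containing
$\QQ$, the model $\her_\nu^V$ is as required. By $\Sigma_3$-elementarity, there are
$\PP,h\in V[G]_\kappa$ such that $\psi(\PP,h)$ holds in $V[G]_\kappa$, and therefore
in $V[G]_\theta$. Take a level $\her_\nu\in V[G]_\theta$ containing $\PP$, $h$ and
$G$. Then $\her_\nu\not\sub V$, and $\her_\nu$ has a proper ground via a forcing of
size ${<\kappa}$. This contradicts Theorem \ref{tm:local}.
\end{proof}

\begin{cor}
After any nontrivial ${<\kappa}$-strategically closed forcing $\QQ$, the cardinal
$\kappa$ is not extendible, superhuge, uplifting or $\Sigma_3$-reflecting. Nor is it
superstrong, $1$-extendible, almost huge or huge with a target $\theta$ such that
$\QQ\in V_\theta$.
\end{cor}
\begin{proof}
The properties in the first list give $V[G]_\kappa\elem_3V[G]_\theta$ for
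arbitrarily large $\theta$, and those in the second give it for the target; see
\cite{bhtu}.
\end{proof}

The local form also applies to class iterations. The hypothesis below holds for the
usual reverse Easton iterations. Nothing is assumed about homogeneity or
definability of the iterands.

\begin{cor}\label{cor:GA}
Let $V[G]=\bigcup_\alpha V[G_\alpha]\sats\ZFC$ be an extension by a class length
iteration of set forcings, with $V[G]\neq V[G_\alpha]$ for all $\alpha$. Suppose
that for every $\kappa$ there is $\alpha$ such that each $V[G_\beta]$ with
$\beta>\alpha$ is a ${<\kappa}$-strategically closed extension of $V[G_\alpha]$.
Then $V[G]$ satisfies the Ground Axiom.
\end{cor}
\begin{proof}
Suppose that $W$ is a proper ground of $V[G]$ via $\PP$. Let $\kappa>|\PP|$ be a
strong limit of $V[G]$, and take $\alpha$ for $\kappa$. Let $\nu$ be a strong limit
of $V[G]$ with $\PP\in\her_\nu^{V[G]}\not\sub V[G_\alpha]$. Take $\beta>\alpha$ such
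that $\her_\nu^{V[G]}$ and $\her_\nu^W$ belong to $V[G_\beta]$. Then
$V[G_\alpha]\sub V[G_\beta]$ contradicts Theorem \ref{tm:local}.
\end{proof}

\begin{rem}
As noted in \cite{bhtu}, Laver's theorem shows that $\Sigma_3$ cannot be replaced by
$\Sigma_2$ in Theorem \ref{tm:Sigma_3}. And in Theorem \ref{tm:global}, closure
cannot be weakened to distributivity. For let $A\times c$ be $L$-generic for
$\Add(\kappa^+,1)\times\Add(\omega,1)$. By Easton's lemma, $L[c][A]$ is a nontrivial
extension of $L[c]$ with no new $\kappa$-sequences of ordinals. But $L[A]$ is a
proper ${<\kappa}$-ground of it.
\end{rem}

To exclude $\delta^+$-cc grounds we used closure up to $2^{(2^\delta)^+}$. We do not
know how far this can be lowered.

\begin{ques}
Can a nontrivial $\sigma$-closed extension be a Cohen real extension of one of its
grounds?
\end{ques}

\section{Power Set in the $\kappa$-mantle}\label{sec:powerset}

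We now turn to cardinals $\kappa$ which are not strong limits. We will build a model
with Cohen reals $y_i$, for $i<\omega_1$, in which the set of those $i$ with
$y_i\in\Mmm_\kappa$ is generic over a ${<\kappa}$-ground. Each $y_i$ is recorded in a
stationary set, which is an invariant of a large ccc forcing. A hull argument shows
that every small ground can read this invariant. Killing the stationary set erases
the record.

The invariant is the obstruction to being a Cohen algebra studied by Koppelberg
\cite{koppelberg} and by Balcar, Jech and Zapletal \cite{bjz}. The forcings are
variants of almost disjoint coding \cite{js} and of club shooting \cite{bhk}. We write
$\ro(\PP)$ for the Boolean completion of $\PP$, and use two classical facts.

\begin{fact}[see \cite{grigorieff} and {\cite[Lemma 15.43]{jech}}]\label{fact:inter}
Let $U[G]$ be a generic extension of $U\sats\ZFC$.
\begin{enumerate}
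\item If $U\sub U'\sub U[G]$ and $U'$ is an inner model of $\ZFC$, then $U'=U[B]$ for
a set $B$ of ordinals, $U'$ is a generic extension of $U$, and $U[G]$ is a generic
extension of $U'$.
\item If $G,G'$ are $U$-generic for complete Boolean algebras $\BB,\BB'$ of $U$, and
$U[G]=U[G']$, then there are $b\in G$ and $b'\in G'$ with
$U\sats\BB\rest b\cong\BB'\rest b'$.
\end{enumerate}
\end{fact}

Fix pairwise disjoint sets $T_{in}$ of countable limit ordinals, for $i<\omega_1$ and
$n<\omega$, with $T_{in}\sub(i,\omega_1)$. For each countable limit $\alpha>0$, fix a
cofinal set $\ell_\alpha\sub\alpha$ of order type $\omega$, consisting of odd ordinals.

\begin{dfn}
Let $T$ be a set of nonzero countable limit ordinals. The conditions of $\QQ(T)$ are
the pairs $(u,F)$, where $u$ is a finite partial function from $\omega_1$ to $2$ and
$F\sub T$ is finite. Set $(u',F')\leq(u,F)$ iff $u'\supseteq u$, $F'\supseteq F$, and
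$u'(\xi)=0$ whenever $\xi\in\dom(u')\setminus\dom(u)$ and
$\xi\in\bigcup_{\alpha\in F}\ell_\alpha$.

For $y\sub\omega_1\times\omega$ and a nonempty set $J$ of ordinals, let $\RR(y,J)$ be
the finite support product, indexed by $\omega_1\times\omega\times J$, whose factor at
$(i,n,\zeta)$ is $\QQ(T_{in})$ if $(i,n)\in y$, and $\QQ(\emptyset)$ otherwise. Let
$S(y)=\bigcup_{(i,n)\in y}T_{in}$.
\end{dfn}

\begin{lem}\label{lem:QT}
\begin{enumerate}
\item $\QQ(T)$ is Knaster, and hence so is $\RR(y,J)$.
\item If $T$ is nonstationary, then $\ro(\QQ(T))\cong\ro(\QQ(\emptyset))$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Let $(u_\gamma,F_\gamma)$, for $\gamma<\omega_1$, be conditions, and let
$d_\gamma=\dom(u_\gamma)\cup F_\gamma$. By thinning and reindexing, we may assume that
the $d_\gamma$ form a $\Delta$-system with root $d$, that the conditions agree on $d$,
and that $d_\gamma\setminus d$ lies strictly above $\gamma$. The sets
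$\ell_\alpha\cap\gamma$, for $\alpha\in F_\gamma\setminus d$, are finite. By Fodor's
lemma there are $\gamma_0$ with $d\sub\gamma_0$, and uncountably many
$\gamma>\gamma_0$, for which they are all contained in $\gamma_0$. Thin these out so
that $d_\gamma\sub\gamma'$ whenever $\gamma<\gamma'$. Then for any two of the remaining
conditions, the coordinatewise union is a common extension.

Part 2: Let $C$ be a club disjoint from $T$, consisting of $0$ and limit ordinals. For
$\alpha\in T$ let $\ell'_\alpha=\ell_\alpha\setminus\max(C\cap\alpha)$, and define
$\QQ'$ like $\QQ(T)$, using the sets $\ell'_\alpha$. Consider the conditions $(u,F)$
such that $\dom(u)$ includes the finite set $\ell_\alpha\setminus\ell'_\alpha$ for all
$\alpha\in F$. They are dense in both forcings, and the two orders agree on them. Now
$\QQ'$ is the finite support product of its restrictions to the intervals
$[\gamma,\gamma')$ between consecutive points of $C$. Each restriction is countable,
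and it is atomless because even ordinals are unconstrained. So $\QQ'$ is equivalent to
$\Add(\omega,\omega_1)$, as is $\QQ(\emptyset)$.
\end{proof}

\begin{dfn}
Let $\PP$ be a forcing and $z$ a set. A \emph{$z$-reduct} of $r\in\PP$ is a condition
$r_0\in\PP\cap z$ such that every $s\in\PP\cap z$ with $s\leq r_0$ is compatible with
$r$. Say that $z$ \emph{reduces} $\PP$ if every $r\in\PP$ has a $z$-reduct.
\end{dfn}

This depends only on $\PP$ and $\PP\cap z$, and is absolute between transitive models
containing them.

\begin{lem}\label{lem:invariant}
Let $O\sub\RR(y,J)$ be nonempty and downward closed, and let $\PP$ be a forcing with
$\ro(\PP)\cong\ro(O)$. Let $\chi$ be a large regular cardinal, and let
$N\elem\her_\chi$ be countable and contain $y,J,O,\PP$ and the sequences
$\langle T_{in}\rangle$ and $\langle\ell_\alpha\rangle$. Then
\[N\text{ reduces }\PP\iff N\cap\omega_1\notin S(y).\]
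\end{lem}
\begin{proof}
We first check that $N$ reduces $\PP$ iff it reduces $\ro(\PP)\setminus\{0\}$. Let
$e\in N$ be the canonical dense embedding. If $e(r)\leq b$ and $r_0$ is an $N$-reduct
of $r$, then by density and elementarity, $e(r_0)$ is an $N$-reduct of $b$. Conversely,
if $b_0$ is an $N$-reduct of $e(r)$, then any $r_0\in N$ with $e(r_0)\leq b_0$ is an
$N$-reduct of $r$. The same applies to $O$, and $N$ contains an isomorphism of the two
algebras. So we may assume $\PP=O$. Let $\alpha=N\cap\omega_1$.

Suppose $\alpha\in T_{in}$ with $(i,n)\in y$. Then $i<\alpha$, so $N$ contains a
coordinate $t=(i,n,\zeta)$. Take $p\in O\cap N$, and obtain $r\in O$ from $p$ by adding
$\alpha$ to the second component at $t$. Given $r_0\in O\cap N$, choose
$\xi\in\ell_\alpha$ above all ordinals occurring in $r_0(t)$ and $p(t)$. Extend $r_0$ by
giving $\xi$ the value $1$ at $t$. The result is in $O\cap N$ and is incompatible with
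$r$. So $r$ has no $N$-reduct.

Suppose now $\alpha\notin S(y)$, and let $r\in O$. We define $r_0$, which is trivial at
coordinates outside $N$. Let $t\in N$ and $r(t)=(u,F)$. Since $\alpha\notin F$, the set
\[D=\bigcup_{\gamma\in F\setminus\alpha}(\ell_\gamma\cap\alpha)\]
is finite. Set $r_0(t)=(u_0,F\cap\alpha)$, where $u_0$ extends $u\rest\alpha$ by giving
the value $0$ to the points of $D\setminus\dom(u)$. Then $r_0\in N$.

Let $s\leq r_0$ be in $N$. We claim that the coordinatewise union of $s$ and $r$ extends
both. Only coordinates $t\in N$ need attention. There, the points added to $s(t)$ are at
least $\alpha$, so $s(t)$ does not constrain them. Let $\xi$ be a point added to $r(t)$,
with $\xi\in\ell_\gamma$ and $\gamma\in F$. If $\xi\in D$, it has value $0$ in $u_0$. If
not, then $\gamma<\alpha$ and $\xi\notin\dom(u_0)$, so it has value $0$ because
$s\leq r_0$. This proves the claim. In particular $r_0$ has an extension in $O$, and so
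one in $O\cap N$. Any such extension is an $N$-reduct of $r$ in $O$.
\end{proof}

\begin{tm}\label{tm:powerset}
Let $\lambda\geq\aleph_2^L$ be a cardinal of $L$. In some cardinal preserving generic
extension of $L$, we have $\pow(\omega)\cap\Mmm_\kappa\notin\Mmm_\kappa$ for every
cardinal $\kappa\in[\aleph_2,\lambda]$. So these mantles do not satisfy Power Set.
\end{tm}
\begin{proof}
Work first in $L$. Choose the sequences $\langle\ell_\alpha\rangle$ and
$\langle T_{in}\rangle$ there, so that each $T_{in}$ is stationary, and so is the
complement $T_*$ of their union.

Let $\KK$ consist of the pairs $(a,c)$ such that $c$ is a nonempty closed bounded subset
of $\omega_1$, $a\sub\max c$, and $c\cap T_{in}=\emptyset$ for all $i\in a$ and
$n<\omega$. Set $(a',c')\leq(a,c)$ iff $c=c'\cap(\max c+1)$ and $a=a'\cap\max c$. Then
$|\KK|=\aleph_1$. A generic filter $k$ gives a set $A\sub\omega_1$, with $A\notin L$ by
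density, and a club disjoint from $T_{in}$ for all $i\in A$ and $n<\omega$.

Let $N$ be a countable elementary submodel of a large $\her_\chi$, with
$\KK,(a,c)\in N$, and let $\alpha=N\cap\omega_1$. Suppose that $\alpha\in T_*$, or that
$\alpha\in T_{in}$ for some $i\in\max c\setminus a$. Then any $N$-generic decreasing
$\omega$-sequence below $(a,c)$ has a lower bound, obtained by taking unions and adding
$\alpha$ as the top point. As usual, it follows that $\KK$ adds no $\omega$-sequences of
ordinals, and that $T_{in}$ is stationary in $L[k]$ for all $i\notin A$ and $n<\omega$.

Let $\EE$ be the two-step iteration which adds $y\sub\omega_1\times\omega$ with finite
conditions, and then a generic $x$ for $\RR(y,\lambda)$. We use its dense subset of
finite conditions, in which the first part decides whether $(i,n)\in y$ for each
coordinate $(i,n,\zeta)$ used by the second. Let $\FF=\KK\times\EE$, let $G$ be
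$(L,\FF)$-generic, and from now on let
\[V=L[G]=L[k][y][x].\]
By Lemma \ref{lem:QT}, $\EE$ is ccc in $L[k]$. So $\FF$ is $\aleph_2$-cc in $L$ and
preserves cardinals. Let $y_i=\{n\mid(i,n)\in y\}$, and fix a cardinal
$\kappa\in[\aleph_2,\lambda]$.

\begin{clmtwo}\label{clm:out}
If $i\in A$, then $y_i\notin\Mmm_\kappa$.
\end{clmtwo}
\begin{proof}
Let $y^-=y\setminus(\{i\}\times\omega)$. In $L[k][y]$ each $T_{in}$ is nonstationary. So
by Lemma \ref{lem:QT}(2), applied factor by factor, $\RR(y,\lambda)$ and
$\RR(y^-,\lambda)$ have isomorphic completions there. Hence $V=L[k][y][x']$ for some $x'$
which is $L[k][y]$-generic for $\RR(y^-,\lambda)$. This last forcing belongs to
$L[k][y^-]$. By the product lemma, $y_i$ is Cohen generic over $L[k][y^-][x']$, and the
resulting extension is $V$. So $L[k][y^-][x']$ is a ${<\kappa}$-ground omitting $y_i$.
\end{proof}

\begin{clmtwo}\label{clm:in}
If $i\notin A$, then $y_i\in\Mmm_\kappa$.
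\end{clmtwo}
\begin{proof}
Let $V=W[h]$, where $W$ is a ground via $\PP\sub\delta$, and $\delta$ is a cardinal with
$\aleph_1\leq\delta<\kappa$. We must show that $y_i\in W$. Let $\dot G\in W$ be a
$\PP$-name for $G$, and in $W$ let
\[\tau=\{(p,t)\in\PP\times\FF\mid p\Vdash t\in\dot G\}.\]
By Fact \ref{fact:inter}(1), $W=L[B_0]$ for some set $B_0$ of ordinals. Let $B$ be the
disjoint union of $B_0$, the order of $\PP$, and $\tau$. So $B\sub L$ and $W=L[B]$.

We take a hull which restricts to both presentations of $V$. Let
$\dot B,\dot h\in L$ be $\FF$-names for $B,h$. In $L$, let $X\elem\her_\chi$, with $\chi$
large and regular, be such that $|X|=\delta$ and
$\delta\cup\{\lambda,\FF,\dot B,\dot h\}\sub X$. Let
\[I=X\cap\lambda,\qquad W_1=L[B\cap X],\qquad V_1=L[G\cap X].\]
Since $X\in L$, we have $W_1\sub W$. Since $\delta\sub X$, we have $\PP\in W_1$. A
condition of $\FF$ is in $X$ iff it uses only coordinates $(j,n,\zeta)$ with
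$\zeta\in I$. So $V_1=L[k][y][x\rest I]$, where $x\rest I$ is the part of $x$ on these
coordinates.

We check that
\[W_1[h]=V_1.\]
For $t\in X$, the model $X$ contains a maximal antichain deciding $t\in\dot B$ and
$t\in\dot h$. It has size at most $\aleph_1$, so it is a subset of $X$. Thus $B\cap X$ and
$h=h\cap X$ are in $V_1$. Conversely, $G\cap X$ is the set of $t$ such that
$(p,t)\in\tau\cap X$ for some $p\in h$, so it is in $W_1[h]$.

By Fact \ref{fact:inter}(1), $W=W_1[g]$, where $g$ is $W_1$-generic for some
$\RR'\in W_1$. We may take $\RR'\sub\sigma$ for some ordinal $\sigma\geq\omega_1$. Since
$h$ is $W$-generic for $\PP\in W_1$, the product lemma shows that $g$ is $V_1$-generic,
and $V=V_1[g]$. On the other hand, $J=\lambda\setminus I$ is nonempty, and $V$ is an
extension of $V_1$ by $\RR(y,J)$. By Fact \ref{fact:inter}(2), after replacing $\RR'$ by
its cone below some condition, there is a nonempty downward closed $O\sub\RR(y,J)$ in
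$V_1$ such that
\[V_1\sats\ro(\RR')\cong\ro(O).\]
We still have $\RR'\in W_1$.

Now apply Lemma \ref{lem:invariant} in $V_1$. Using Skolem functions, we get
$f:\omega\times{}^{<\omega}\sigma\to\sigma$ in $V_1$ such that for every countable
$z\sub\sigma$ in $V_1$ which is closed under $f$,
\[z\text{ reduces }\RR'\iff z\cap\omega_1\notin S(y).\]
As $V_1$ is a ccc extension of $L[k]$, some function $f^*\in L[k]$ assigns to each argument
of $f$ a countable subset of $\sigma$ containing the value of $f$. Because $i\notin A$, the
sets $T_{in}$ are stationary in $L[k]$. So in $L[k]$ we can choose countable sets
$z_n\sub\sigma$, closed under $f^*$, with $z_n\cap\omega_1\in T_{in}$. Since $\KK$ adds no
$\omega$-sequences of ordinals, $\langle z_n\rangle_{n<\omega}\in L$. Therefore
\[y_i=\{n<\omega\mid z_n\text{ does not reduce }\RR'\}\in W_1\sub W.\qedhere\]
\end{proof}

Finally, $L[y][x]$ is a ${<\kappa}$-ground of $V$, via $\KK$, and $A\notin L[y][x]$ by
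mutual genericity. By the two claims,
\[A=\{i<\omega_1\mid y_i\notin\pow(\omega)\cap\Mmm_\kappa\}.\]
So $\pow(\omega)\cap\Mmm_\kappa\notin L[y][x]$, and in particular this set is not in
$\Mmm_\kappa$.
\end{proof}

By the results of Usuba and Lietz quoted in the introduction, the bound $\aleph_2$ is best
possible, and $\kappa$ cannot be a strong limit in the extension. In our model
$2^{\aleph_0}\geq\lambda$, which suggests:

\begin{ques}
Does $\mathrm{GCH}$ imply that $\Mmm_\kappa\sats\ZF$ for every $\kappa$?
\end{ques}

\end{document}
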